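\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CB}{\mathrm{CB}}
\newcommand{\MCB}{\mathrm{MCB}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{A Cayley--Bacharach theorem for finite schemes and matroids}
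\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levinson and Ullery conjectured that a set of at most $(d+1)r+1$ points with the Cayley--Bacharach property in degree $r$ is covered by positive-dimensional linear spaces whose dimensions sum to at most $d$. Dao and Suresh-Babu recently proved this. We obtain the same sharp bound in two more general settings. It holds for every finite subscheme of projective space, provided the ideals of the linear spaces are multiplied rather than intersected. It also holds for every simple matroid, so that for reduced points the hypothesis need only be tested on unions of hyperplanes. For matroids we determine exactly how many linear spaces are required. An example shows that the two extensions cannot be combined.

As an application, we describe the general fibers of low-degree rational maps, possibly inseparable, from complete intersections to projective space.
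\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\P^n$ be a finite subscheme over an algebraically closed field $K$, and write $|\Gamma|$ for its degree. Following \cite[Section 7.1]{LU}, we say that $\Gamma$ \textbf{is $\CB(r)$} if every form of degree $r$ that vanishes on a subscheme of $\Gamma$ of degree $|\Gamma|-1$ vanishes on $\Gamma$. For reduced $\Gamma$ this is the classical Cayley--Bacharach condition, whose history is told in \cite{EGH}.

The condition holds for general fibers of rational maps from canonically positive varieties to projective space \cite{Bas}. For this reason, work on degrees of irrationality has led to the study of small $\CB(r)$ sets. Bastianelli, Cortini and De Poi \cite[Lemma 2.4]{BCD} showed that at most $2r+1$ such points are collinear. To describe larger sets, Levinson and Ullery introduced \textbf{plane configurations}. These are collections $\cP$ of positive-dimensional linear spaces $P_1,\dots,P_k$, with \textbf{dimension} $\dim\cP=\sum\dim P_i$ and \textbf{length} $\ell(\cP)=k$.

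\begin{conjecture}[{\cite[Conjecture 1.2]{LU}}]\label{conj}
A reduced $\CB(r)$ set with $|\Gamma|\le(d+1)r+1$ lies on a plane configuration of dimension at most $d$.
\end{conjecture}

Their main theorem \cite[Theorem 1.3]{LU} establishes this for $r\le2$, for $d\le3$, and for $(d,r)=(4,3)$, with length at most one or two when $r$ is small. Picoco \cite{Pic} obtained related results for curves, and Banerjee \cite{Ban} proved the conjecture for $r\gg d$. Using the Kneser theorem for codes of Mirandola and Z\'emor \cite{MZ}, Li and Liu \cite{LL} treated minimal $\CB(r)$ sets. Dao and Suresh-Babu then used the same tool to prove the whole conjecture, in the following form.

\begin{theorem}[{\cite[Theorem 3.22]{DS}}]\label{thm:DS}
A reduced $\CB(r)$ set $\Gamma$ lies on a plane configuration $\cP$ with $r\dim\cP+2\ell(\cP)\le|\Gamma|$.
\end{theorem}

Levinson and Ullery also formulated the Cayley--Bacharach condition in two settings where that method is not available. These are the subject of this paper.

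The first is that of non-reduced schemes, for which the bounds coming from Kneser's theorem are false \cite[Remark 3.16]{DS}. Here reduced unions of planes are too small, already when $d=2$ (Example \ref{ex:double}). We therefore allow the $P_i$ to repeat, and we say that $\Gamma$ \textbf{lies on} $\cP$ if
\[
I_{P_1}I_{P_2}\cdots I_{P_k}\subseteq I_\Gamma .
\]
Equivalently, nothing is left of $\Gamma$ after taking residual schemes with respect to $P_1,\dots,P_k$ in turn. For reduced $\Gamma$, this just says $\Gamma\subseteq\bigcup P_i$.

The second is that of matroids. A matroid on a finite set $\Gamma$ \textbf{is $\MCB(r)$} if no union of $r$ flats omits exactly one element. For points of $\P^n$, this is the Cayley--Bacharach condition tested only on unions of $r$ hyperplanes. It is much weaker than $\CB(r)$: for instance, any $rn+2$ points in linearly general position satisfy it. We put $\dim S=\rk S-1$ for $S\subseteq\Gamma$. A plane configuration in a matroid is a collection of positive-dimensional flats, where $\Gamma$ itself counts as a flat. Question 7.6 of \cite{LU} asks whether Conjecture \ref{conj} extends to matroids.

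We prove the conjecture in both settings.

\begin{theorem}\label{thm:main}
Let $r\ge1$ and $d\ge 0$.
\begin{itemize}
\item[(i)] Let $\Gamma\subset\P^n$ be any finite $\CB(r)$ subscheme, with Hilbert function $h_\Gamma$. Then $\Gamma$ lies on a plane configuration $\cP$ with
\[
\dim\cP\le\min_{1\le j\le r}\bigl(h_\Gamma(j)-h_\Gamma(j-1)\bigr).
\]
In particular, if $|\Gamma|\le(d+1)r+1$, then $\dim\cP\le d$.

\item[(ii)] Let $\Gamma$ be any simple $\MCB(r)$ matroid. Then $\Gamma$ has a partition into positive-dimensional subsets $\Gamma_i$, each of which is $\MCB(r)$ and satisfies $|\Gamma_i|\ge r\dim\Gamma_i+2$. In particular, if $|\Gamma|\le(d+1)r+1$, then $\Gamma$ lies on a plane configuration of dimension at most $d$.

\item[(iii)] Let $d,\ell\ge1$. A simple $\MCB(r)$ matroid $\Gamma$ with
\begin{equation}\label{eq:threshold}
|\Gamma|<\min\left\{(d+1)r+2,\ \ r\left\lceil\frac{d+\ell+1}{2}\right\rceil+2\left\lfloor\frac{d+\ell+1}{2}\right\rfloor\right\}
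\end{equation}
lies on a plane configuration of dimension at most $d$ and length at most $\ell$. For all $r\ge2$ and all $d,\ell$, this bound is sharp, even for reduced $\CB(r)$ sets.
\end{itemize}
\end{theorem}

For $r\ge2$, part (iii) answers \cite[Question 7.1]{LU}. The length needed in Conjecture \ref{conj} is the least $\ell\ge1$ for which the second term in \eqref{eq:threshold} is at least the first. It equals $\frac{r-2}{r+2}d+O(1)$. For reduced $\CB(r)$ sets, (iii) can also be deduced from Theorem \ref{thm:DS}.

Part (i) does not follow from the reduced case by specialization, since schemes in this range need not be limits of reduced $\CB(r)$ sets (Example \ref{ex:level}). One might hope for a single statement containing (i) and (ii) in projective space, with $\Gamma$ non-reduced and the hypothesis tested only on unions of hyperplanes. We show that this statement is false (Proposition \ref{prop:counter}).

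\begin{remark}
Park \cite{Pa1,Pa2} has reported a negative answer to the matroid question, showing that $\MCB(r)$ gives no nontrivial bound on the ranks of a tuple of covering flats. The formulation therefore matters. Ours is the one that returns the conclusion of Conjecture \ref{conj} for points of $\P^n$: we ask for the existence of one cover, we measure flats by rank minus one, and we do not require them to be proper.
\end{remark}

In positive characteristic, even the general fiber of a rational map may be non-reduced. Part (i) applies to such fibers.

\begin{corollary}\label{cor:fibers}
Let $X$ be a smooth complete intersection of dimension $n\ge1$, in any characteristic, with $\omega_X=\cO_X(r)$ and $r\ge1$. Let $f:X\dashrightarrow\P^n$ be a dominant rational map, not necessarily separable, of degree at most $(d+1)r+1$. Then a general scheme-theoretic fiber of $f$ lies on a plane configuration of dimension at most $d$.
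\end{corollary}

Section \ref{sec:prelim} fixes notation and recalls three standard tools. Section \ref{sec:examples} contains the examples. We prove the key lemmas in Section \ref{sec:lemmas}, the main theorem in Section \ref{sec:proof}, and Corollary \ref{cor:fibers} in Section \ref{sec:ci}. Section \ref{sec:further} records two questions that we have not settled.

\section{Preliminaries}\label{sec:prelim}

We assume $n\ge1$. When dealing with a finite subscheme of $\P^n$, we choose an affine chart containing it, with coordinate ring $R=K[x_1,\dots,x_n]$. We identify the linear forms on $\P^n$ with the space $V\subset R$ of polynomials of degree at most one. Thus $1\in V$ and $\dim V=n+1$. For a linear space $P$, the ideal $I_P\subseteq R$ is generated by the elements of $V$ vanishing on $P$.

All $R$-modules below are finite-dimensional over $K$, and for modules and their subspaces $\dim$ means $\dim_K$. A product of subspaces, such as $VU$, denotes the span of the products of their elements.

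\begin{definition}
For an $R$-module $N$, let $\delta(N)$ be the least dimension of a plane configuration $P_1,\dots,P_k$ such that $I_{P_1}\cdots I_{P_k}N=0$. The empty configuration gives $\delta(0)=0$.
\end{definition}

Thus $\Gamma=\Spec A$ lies on a configuration of dimension at most $d$ if and only if $\delta(A)\le d$.

\subsection{Basic facts}

\begin{proposition}\label{prop:delta}
Let $N$ be an $R$-module.
\begin{itemize}
\item[(a)] For any submodule $N'$, we have $\delta(N)\le\delta(N')+\delta(N/N')$.
\item[(b)] $N$ is annihilated by a product of $\dim N$ maximal ideals from its support.
\item[(c)] A product of $s$ maximal ideals contains a product of $s$ ideals of lines. In particular, $\delta(N)\le\dim N$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), multiply an ideal annihilating $N'$ by one annihilating $N/N'$. For (b), use a composition series. For (c), choose a line through each point.
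\end{proof}

\begin{proposition}\label{prop:CB}
Let $\Gamma=\Spec A$, and let $V_j\subseteq A$ be the image of the polynomials of degree at most $j$. Then $\Gamma$ is $\CB(r)$ if and only if $V_r$ contains no nonzero ideal of $A$.
\end{proposition}

\begin{proof}
Subschemes of degree $|\Gamma|-1$ correspond to one-dimensional ideals of $A$, and $\CB(r)$ says that $V_r$ contains none of these. Every nonzero ideal contains a one-dimensional ideal.
\end{proof}

The next two lemmas are classical. The first is Hopf's lemma, and the second goes back at least to Flanders \cite{Fl}.

\begin{lemma}\label{lem:hopf}
Let $X,Y,Z$ be finite-dimensional vector spaces with $X,Y\ne0$. If a bilinear map $X\times Y\to Z$ is nonzero on every pair of nonzero vectors, then $\dim Z\ge\dim X+\dim Y-1$.
\end{lemma}

\begin{proof}
The projectivized kernel of $X\otimes Y\to Z$ misses the Segre variety, which has dimension $\dim X+\dim Y-2$.
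\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\phi_0$ have maximal rank in a vector space $\Phi$ of linear maps $X\to Y$. Then $\phi(\ker\phi_0)\subseteq\operatorname{im}\phi_0$ for every $\phi\in\Phi$.
\end{lemma}

\begin{proof}
Let $t\in\ker\phi_0$, and let $\phi_0s_1,\dots,\phi_0s_c$ be a basis of $\operatorname{im}\phi_0$. For $\epsilon\ne0$, the $c+1$ vectors $(\phi_0+\epsilon\phi)s_i$ and $\phi t$ lie in the image of $\phi_0+\epsilon\phi$, so they are dependent. Hence they are dependent for $\epsilon=0$ too.
\end{proof}

For matroid terminology we follow \cite{Ox}. We write $\cl$ for closure. In a simple matroid the empty set is a flat, and any set of at least two elements has positive dimension.

\begin{theorem}[{Rado; see \cite[Theorem 11.2.2]{Ox}}]\label{thm:rado}
Let $X_1,\dots,X_m$ be subsets of a matroid such that $\rk\bigl(\bigcup_{j\in J}X_j\bigr)\ge|J|$ for all $J\subseteq\{1,\dots,m\}$. Then there are distinct elements $x_j\in X_j$ forming an independent set.
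\end{theorem}

\section{Examples}\label{sec:examples}

We begin with the sharpness of \eqref{eq:threshold}. The constructions are those of \cite[Section 3]{LU}, slightly adapted.

\begin{example}[Rational normal curves]\label{ex:sharp}
Let $r\ge2$. By B\'ezout's theorem, any $er+2$ points on a rational normal curve of degree $e$ are $\CB(r)$. Take $e=d+1$. A $p$-plane with $1\le p\le d$ contains at most $p+1\le2p$ of the points. So a configuration of dimension at most $d$ contains at most $2d<(d+1)r+2$ of them.

Next put $s=d+\ell+1$. Choose $\lfloor s/2\rfloor$ independent linear spaces spanning $\P^{s-1}$, all of them lines except for one $2$-plane when $s$ is odd. Take $r+2$ points on each line, and $2r+2$ points on a smooth conic in the $2$-plane. Their union is $\CB(r)$ and has $r\lceil s/2\rceil+2\lfloor s/2\rfloor$ points. It lies on no configuration of dimension at most $d$ and length at most $\ell$, since the span of such a configuration has dimension at most $d+\ell-1=s-2$.
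\end{example}

The next two examples show how non-reduced schemes differ from reduced ones.

\begin{example}[A double line]\label{ex:double}
Let $r\ge3$, and embed $\Gamma=\Spec K[x,t]/(x^{r+2},t^2)$ in $\P^3$ by $1,x,t,xt$. The socle is spanned by $x^{r+1}t\notin V_r$, so $\Gamma$ is $\CB(r)$. Its degree is $2r+4\le3r+1$. Since $\Gamma$ is supported at one point and spans $\P^3$, it is contained neither in a $2$-plane nor in a reduced union of two lines. However, $I_L^2\subseteq I_\Gamma$, where $L$ is the line on which the last two coordinates vanish.
\end{example}

\begin{example}[A scheme that is not a limit]\label{ex:level}
We use a variant of Stanley's construction \cite[Example 4.3]{St}. Let $B=K[x,y,z]/(x,y,z)^3$, with dual module $B^*$. Let $A=B\oplus B^*\oplus B^*$, where the last two summands form an ideal of square zero. Place the dual of $B_i$ in degree $3-i$. Then $A$ is generated in degree one, its graded pieces have dimensions $1,15,12,2$, and its socle is $A_3$.

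So $K\oplus A_1$ embeds $\Spec A$ as a $\CB(2)$ scheme of degree $30$ spanning $\P^{15}$. Every reduced $\CB(2)$ set of $30$ points lies in a $14$-plane \cite[Theorem 1.3(i)]{LU}, and hence so does every limit of such sets. Thus $\Spec A$ is not such a limit. The same example shows that Theorem \ref{thm:main}(iii) does not extend to schemes.
\end{example}

Finally, we show that the first two parts of Theorem \ref{thm:main} cannot be combined.

\begin{proposition}\label{prop:counter}
For every $r\ge11$, there are an integer $d$ and a curvilinear finite scheme $\Gamma$ with $|\Gamma|\le(d+1)r+1$ such that:
\begin{itemize}
\item[(a)] any product of $r$ linear forms vanishing on a subscheme of $\Gamma$ of degree $|\Gamma|-1$ vanishes on $\Gamma$;
\item[(b)] $\Gamma$ lies on no plane configuration of dimension at most $d$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $m>r$. Identify the linear forms on $\P^{2m-1}$ with pairs $(f,g)$ of polynomials in $t$ of degree less than $m$. Choose distinct $c_1,\dots,c_{r+2}\in K$. The surjections
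\[
(f,g)\mapsto\frac{f-f(0)}{t}\in K[t]/(t^{m-r}),\qquad
(f,g)\mapsto f+c_ag\in K[t]/(t^m)
\]
define disjoint curvilinear subschemes $C_0$ and $C_1,\dots,C_{r+2}$. Let $\Gamma$ be their union, so that $|\Gamma|=(r+3)m-r$. Put $d=\lfloor|\Gamma|/r\rfloor$.

(a) Let $F$ be a product of nonzero linear forms $(f_j,g_j)$, $1\le j\le r$. Let $o_j$ be the smaller of the orders of $f_j$ and $g_j$ at $t=0$. The order of $f_j+c_ag_j$ is at least $o_j$, with equality for all but at most one $a$. Hence there are two indices $a\ge1$ for which equality holds for every $j$. If $F$ vanishes on a subscheme of degree $|\Gamma|-1$, it vanishes on $C_a$ for one of these two indices, so $\sum o_j\ge m$. Then $F$ vanishes on $C_1,\dots,C_{r+2}$. It also vanishes on $C_0$, where its order is at least $\sum(o_j-1)\ge m-r$.

(b) Let $e_i$ and $e_i'$ be the functionals giving the coefficients of $t^i$ in $f$ and $g$, viewed as points of $\P^{2m-1}$. The degree $\lambda$ subscheme of $C_0$ has the same span as $e_1,\dots,e_\lambda$. For $a\ge1$, that of $C_a$ has the same span as the points $e_i+c_ae_i'$ with $0\le i<\lambda$.

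Let $P$ be a plane of dimension $p\ge1$, and put $\lambda_a=|P\cap C_a|$. Then $\lambda_a\le p+1\le2p$ for all $a\ge0$. Let $s$ be the second largest of $\lambda_1,\dots,\lambda_{r+2}$. If $s\ge1$, then $P$ contains $e_i$ and $e_i'$ for $i<s$. It therefore contains $e_0,\dots,e_{\lambda_0},e_0',\dots,e_{s-1}'$, so $s+\lambda_0\le p$. Whether or not $s=0$, we get $s+\lambda_0/2\le p$, and so
\[
\frac{\lambda_1+\dots+\lambda_{r+2}}{r+2}+\frac{\lambda_0}{2}
\le s+\frac{2p}{r+2}+\frac{\lambda_0}{2}\le\frac{r+4}{r+2}\,p .
\]
If $\Gamma$ lies on $\cP$, then $\sum_i|P_i\cap C_a|\ge|C_a|$ for each $a$. Summing the inequality over the planes of $\cP$ gives
\[
r\dim\cP\ge\frac{r(r+2)}{2(r+4)}\,(3m-r).
\]
For $r\ge11$ we have $3r(r+2)>2(r+3)(r+4)$. So for large $m$ the right side exceeds $|\Gamma|$, which forces $\dim\cP>d$.
\end{proof}

\section{Key lemmas}\label{sec:lemmas}

For schemes, we will bound $\delta$ using a single step in the growth of the Hilbert function. The induction passes through submodules that need not be cyclic, so we work with modules throughout. For matroids, we use Rado's theorem to cover all but one block of a partition by $r$ flats.

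\subsection{Admissible pairs}

\begin{definition}
Let $U$ be a subspace of an $R$-module $N$, and put
\[
\partial U=\dim VU-\dim U .
\]
The pair $(N,U)$ is \textbf{admissible} if $RU=N$ and $VU$ contains no nonzero submodule of $N$. An admissible pair is \textbf{transitive} if $Ru+VU=N$ for every nonzero $u\in U$.
\end{definition}

If $(N,U)$ is admissible and $N\ne0$, then $VU\ne N$. Also $\partial U\ge1$, since otherwise $U=VU$ would be a submodule. Our goal is the inequality $\delta(N)\le\partial U$. We first break up the pairs that are not transitive.

\begin{lemma}\label{lem:split}
Let $(N,U)$ be admissible but not transitive. Then there are admissible pairs $(N_1,U_1)$ and $(N_2,U_2)$, with $\dim N_i<\dim N$, such that
\[
\delta(N)-\partial U\le\bigl(\delta(N_1)-\partial U_1\bigr)+\bigl(\delta(N_2)-\partial U_2\bigr).
\]
\end{lemma}

\begin{proof}
Choose $0\ne u\in U$ with $Ru+VU\ne N$. Let $N'$ be the largest submodule contained in $Ru+VU$. Then $Ru\subseteq N'\ne N$ and $N'+VU=Ru+VU$. Put
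\[
U_1=U\cap N',\qquad N_1=RU_1,\qquad N_2=N/N',\qquad U_2=(U+N')/N'.
\]
Both $N_1$ and $N_2$ have smaller dimension than $N$. The pair $(N_1,U_1)$ is admissible because $VU_1\subseteq VU$. The pair $(N_2,U_2)$ is admissible by the maximality of $N'$.

Let $Y=VU\cap N'$. Since $Ru\subseteq N_1\subseteq N'\subseteq Ru+VU$, we have $N'=N_1+Y$. Since $VU_1\subseteq N_1\cap Y$, it follows that $\dim N'/N_1\le\dim Y-\dim VU_1$. Proposition \ref{prop:delta} now gives
\[
\delta(N)\le\delta(N_1)+\delta(N_2)+(\dim Y-\dim VU_1).
\]
On the other hand, $\dim VU=\dim VU_2+\dim Y$ and $\dim U=\dim U_2+\dim U_1$. Hence
\[
\partial U=\partial U_1+\partial U_2+(\dim Y-\dim VU_1).
\]
Subtracting proves the lemma.
\end{proof}

\subsection{Transitive pairs}

In the transitive case, Hopf's lemma controls the submodule generated by each element of $U$.

\begin{lemma}\label{lem:cyclic}
Let $(N,U)$ be transitive. For every nonzero $u\in U$,
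\[
\dim N/(U+Ru)\le\partial U-(\dim Vu-1).
\]
\end{lemma}

\begin{proof}
Let $B=R/\Ann(u)\cong Ru$, and let $W\ne0$ be the space of linear functionals on $N$ vanishing on $VU$. Since $\Ann(u)$ annihilates $Ru$, there is a bilinear map
\[
(U\cap Ru)\times W\longrightarrow B^*,\qquad (u',w)\longmapsto\bigl(b\mapsto w(bu')\bigr).
\]
It is nonzero on pairs of nonzero vectors, because $Ru'+VU=N$. Its values vanish on the image of $V$ in $B$, which has dimension $\dim Vu$. By Lemma \ref{lem:hopf},
\[
\dim Ru-\dim Vu\ge\dim(U\cap Ru)+\dim N-\dim VU-1 .
\]
Now substitute $\dim(U\cap Ru)=\dim U+\dim Ru-\dim(U+Ru)$.
\end{proof}

To pass from $Ru$ to $N$, we must deal with linear forms that annihilate a general $u\in U$ without annihilating $N$. These forms have small rank on $N$, so a few lines will account for all of them.

\begin{proposition}\label{prop:transitive}
If $(N,U)$ is transitive, then $\delta(N)\le\partial U$.
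\end{proposition}

\begin{proof}
We may assume $N\ne0$. Put $q=\partial U\ge1$. Let $e+1$ be the maximum of $\dim Vu$ for $u\in U$, and let $\Omega\subseteq U$ be the dense open set where it is attained. The spaces
\[
T_u=\{t\in V: tu=0\}\qquad(u\in\Omega)
\]
form a vector bundle of rank $n-e$ over $\Omega$. Let $S\subseteq V$ be the span of all these spaces, and let $P\subseteq\P^n$ be the linear space cut out by $S$.

\medskip
\textit{Step 1: $P$ contains the support of $N$.} The maps $S\to N$, $s\mapsto su$, depend linearly on $u\in U$. For $u\in\Omega$ the kernel is $T_u$. So the rank is constant on $\Omega$, and is therefore maximal there. Lemma \ref{lem:kernel} gives
\begin{equation}\label{eq:kernel}
T_uU\subseteq Su\qquad(u\in\Omega).
\end{equation}
For $t\in T_u$ it follows that $tN\subseteq Ru$, so $t^2N=0$. Thus $t$ vanishes on the support of $N$, as required. In particular, $P$ is nonempty. Its dimension is $p=n-\dim S\ge0$, and
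\begin{equation}\label{eq:Su}
\dim Su=\dim S-(n-e)=e-p\qquad(u\in\Omega).
\end{equation}

\medskip
\textit{Step 2: there is a product $\mathfrak a$ of $q-p$ maximal ideals with $\mathfrak aI_PN=0$.} Let $u\in\Omega$ and $t\in T_u$. We have $t(U+Ru)=tU$, and $U+Ru$ has codimension at most $q-e$ by Lemma \ref{lem:cyclic}. Together with \eqref{eq:kernel} and \eqref{eq:Su}, this gives
\begin{equation}\label{eq:rank}
\dim tN\le(q-e)+\dim tU\le(q-e)+\dim Su=q-p .
\end{equation}
In particular $q-p\ge0$. Since $tN$ is a submodule of $N$, it is annihilated by some product $\mathfrak a$ of $q-p$ maximal ideals from the support of $N$.

There are only finitely many such products. For each of them, $\mathfrak atN=0$ is a closed condition on the irreducible variety $\{(u,t):u\in\Omega,\ t\in T_u\}$. Hence a single $\mathfrak a$ works for all $(u,t)$. Since $S$ generates $I_P$, we get $\mathfrak aI_PN=0$.

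If $p\ge1$, we replace each factor of $\mathfrak a$ by the ideal of a line, and conclude that $\delta(N)\le(q-p)+p=q$.

\medskip
\textit{Step 3: the case $p=0$.} Now $N$ is supported at the point $P$, whose maximal ideal $\m$ is generated by $S$. It suffices to show that $\m^qN=0$, so suppose otherwise. Then the open set
\[
\Omega'=\{u\in\Omega:\m^{q-1}T_uN\ne0\}
\]
is nonempty. For each $u\in\Omega'$, choose $t_u\in T_u$ with $\m^{q-1}t_uN\ne0$. By Nakayama's lemma, the $q$ quotients $\m^it_uN/\m^{i+1}t_uN$ with $0\le i<q$ are nonzero. So equality holds throughout \eqref{eq:rank}, and each of these quotients is one-dimensional. In particular $t_uU=Su$. Taking the submodules generated by both sides, we obtain
\[
t_uN=\m u,\qquad\dim\m u/\m^2u=1\qquad(u\in\Omega').
\]

Fix $u\in\Omega'$ and write $t=t_u$. Since $tU$ generates $\m u$, it is not contained in $\m^2u$. As $\Omega'$ is dense in $U$, we can choose $u'\in\Omega'$ with $tu'\notin\m^2u$. Then $Rtu'=\m u=tN$. Writing $t'=t_{u'}$, we find
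\[
\m^2u=\m tu'=t(t'N)=t'(tN)=Rt\,t'u'=0 .
\]
Therefore $Su=\m u$ is a nonzero submodule contained in $VU$. This contradicts admissibility.
\end{proof}

\subsection{Covering by flats}

For a nonempty subset $S$ of a simple matroid $M$, define the \textbf{weight}
\[
w(S)=r\dim S+1 .
\]
Nagel and Trok \cite{NT} used matroid partitions to construct unions of hyperplanes that avoid a given point. The next lemma adapts that idea, with whole blocks in place of individual points.

\begin{lemma}\label{lem:cover}
Let $\Gamma_0,\dots,\Gamma_m$ be disjoint nonempty subsets of $M$. For $J\subseteq\{1,\dots,m\}$, write $\Gamma_J=\bigcup_{j\in J}\Gamma_j$, and suppose that
\[
w(\Gamma_0\cup\Gamma_J)\ge w(\Gamma_0)+\sum_{j\in J}w(\Gamma_j)\qquad\text{for all }J.
\]
Then there are sets $I_1,\dots,I_r$, independent in the contraction $M/\Gamma_0$, whose closures in $M$ cover $\Gamma_1\cup\dots\cup\Gamma_m$.
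\end{lemma}

\begin{proof}
Consider the direct sum of $r$ copies of $M/\Gamma_0$. Let $X_j$ be the union of the $r$ copies of $\Gamma_j$ in it. The rank of $\bigcup_{j\in J}X_j$ is
\[
r\bigl(\rk(\Gamma_0\cup\Gamma_J)-\rk\Gamma_0\bigr)=w(\Gamma_0\cup\Gamma_J)-w(\Gamma_0)\ge\sum_{j\in J}w(\Gamma_j).
\]
So Theorem \ref{thm:rado} applies to the family in which $X_j$ is repeated $w(\Gamma_j)$ times. It yields sets $I_1,\dots,I_r$, independent in $M/\Gamma_0$ and hence in $M$, such that
\[
\sum_{a=1}^r|I_a\cap\Gamma_j|=r\dim\Gamma_j+1\qquad(1\le j\le m).
\]
For each $j$, some $I_a$ thus contains at least $\dim\Gamma_j+1=\rk\Gamma_j$ elements of $\Gamma_j$. These span $\Gamma_j$, so $\Gamma_j\subseteq\cl(I_a)$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

All three parts of Theorem \ref{thm:main} are trivial for empty $\Gamma$, so we assume $\Gamma\ne\emptyset$.

\subsection{Finite schemes}

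\begin{theorem}\label{thm:growth}
Every admissible pair $(N,U)$ satisfies $\delta(N)\le\partial U$.
\end{theorem}

\begin{proof}
We use induction on $\dim N$. If the pair is transitive, apply Proposition \ref{prop:transitive}. Otherwise, apply Lemma \ref{lem:split} and the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $A$ and $V_j$ be as in Proposition \ref{prop:CB}, so that $h_\Gamma(j)=\dim V_j$. For $1\le j\le r$ we have $1\in V_{j-1}$ and $VV_{j-1}=V_j\subseteq V_r$. Hence $(A,V_{j-1})$ is admissible, and Theorem \ref{thm:growth} gives
\[
\delta(A)\le h_\Gamma(j)-h_\Gamma(j-1).
\]
Summing over $j$ and using $V_r\ne A$, we get $r\delta(A)\le h_\Gamma(r)-1\le|\Gamma|-2$. If $|\Gamma|\le(d+1)r+1$, this forces $\delta(A)\le d$.
\end{proof}

\subsection{Matroids}

We minimize the total weight over partitions, as in the construction of the Dilworth truncation.

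\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Consider the partitions of $\Gamma$ into nonempty blocks for which the sum of the weights is least. Among these, choose one with the most blocks. Let $\Gamma_0$ be any of its blocks, and let $\Gamma_1,\dots,\Gamma_m$ be the others. Merging blocks cannot lower the total weight, so Lemma \ref{lem:cover} applies. Let $I_1,\dots,I_r$ be the resulting sets. Since $I_a$ is independent after contracting $\Gamma_0$, we have
\begin{equation}\label{eq:skew}
\rk(G\cup I_a)=\rk G+|I_a|\qquad\text{for all }G\subseteq\Gamma_0 .
\end{equation}

We claim that $\Gamma_0$ is $\MCB(r)$. Otherwise, there are $x\in\Gamma_0$ and flats $G_1,\dots,G_r$ of the restriction to $\Gamma_0$ whose union is $\Gamma_0\setminus\{x\}$. The flats $\cl(G_a\cup I_a)$ then cover $\Gamma\setminus\{x\}$. Applying \eqref{eq:skew} to $G_a$ and to $G_a\cup\{x\}$ shows that none of them contains $x$. This contradicts $\MCB(r)$ for $\Gamma$.

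A single point is not $\MCB(r)$, since the empty set is a flat. So $|\Gamma_0|\ge2$ and $\dim\Gamma_0\ge1$. Breaking $\Gamma_0$ into singletons increases the number of blocks, so it must increase the total weight. Singletons have weight one, so $|\Gamma_0|>w(\Gamma_0)$. That is, $|\Gamma_0|\ge r\dim\Gamma_0+2$.

Let $k$ be the number of blocks and $D$ the sum of their dimensions. The closures of the blocks form a plane configuration of dimension $D$ covering $\Gamma$, and
\begin{equation}\label{eq:count}
|\Gamma|\ge rD+2k,\qquad 1\le k\le D.
\end{equation}
If $|\Gamma|\le(d+1)r+1$, it follows that $D\le d$.
\end{proof}

\subsection{The length of the configuration}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Keep the notation above, and put $s=d+\ell+1$. We already know that $D\le d$, so we may assume $k>\ell$. Replace $k-\ell+1$ of the flats by the closure of their union. This gives a configuration of length $\ell$ and dimension at most $D+k-\ell$. It therefore suffices to show that $D+k<s$.

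Suppose $D+k\ge s$. If $r=1$, then \eqref{eq:count} gives $|\Gamma|\ge s+1\ge d+3$, contrary to \eqref{eq:threshold}. If $r\ge2$, note that $k\le D$ implies $D\ge\lceil s/2\rceil$. Hence
\[
|\Gamma|\ge(r-2)D+2(D+k)\ge(r-2)\lceil s/2\rceil+2s=r\lceil s/2\rceil+2\lfloor s/2\rfloor ,
\]
again contrary to \eqref{eq:threshold}. Sharpness was shown in Example \ref{ex:sharp}.
\end{proof}

\section{Complete intersections}\label{sec:ci}

The trace argument of \cite[Proposition 4.2]{Bas} applies to inseparable maps once it is phrased in terms of duality.

\begin{proof}[Proof of Corollary \ref{cor:fibers}]
Let $X'$ be the normalization of the graph of $f$, with projection $g:X'\to\P^n$. There is an open set $Y\subseteq\P^n$, with complement of codimension at least two, such that $X''=g^{-1}(Y)$ is smooth over $K$ and finite over $Y$. In particular, $X''$ is flat over $Y$. Duality for finite morphisms \cite[Chapter III]{Ha} gives an isomorphism of $g_*\cO_{X''}$-modules
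\[
g_*\omega_{X''}\cong\mathcal{H}om_{\cO_Y}(g_*\cO_{X''},\omega_Y).
\]
The trace map $g_*\omega_{X''}\to\omega_Y$ is evaluation at $1$. A global $n$-form on $X$ pulls back to $X''$. Its trace extends to a global $n$-form on $\P^n$, and so is zero.

A general fiber $\Gamma=\Spec A$ of $g$ has degree $\deg f$ and lies in the open set where $X'\to X$ is an isomorphism. Restricting the duality isomorphism to this fiber identifies $H^0(\cO_\Gamma(r))=H^0(\omega_X|_\Gamma)$ with $A^*$ as an $A$-module. By the previous paragraph, forms of degree $r$ are sent into $\{\lambda\in A^*:\lambda(1)=0\}$. This subspace contains no nonzero submodule, because $(a\lambda)(1)=\lambda(a)$. So $\Gamma$ is $\CB(r)$ by Proposition \ref{prop:CB}, and Theorem \ref{thm:main}(i) applies.
\end{proof}

For example, let $X\subset\P^{n+2}$ have type $(a,b)$, with $r=a+b-n-3\ge1$ and $a+1\ge b(n+3-b)$, as in \cite[Section 6]{LU}. Then $a(b-1)\le br+1$. So in every characteristic, the general fiber of a dominant map $X\dashrightarrow\P^n$ of degree at most $a(b-1)$ lies, as a scheme, on a plane configuration of dimension at most $b-1$.

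\section{Further considerations}\label{sec:further}

For schemes we have found the sharp bound on the dimension of the configuration, but not the optimal length. Example \ref{ex:level} shows that the answer differs from the reduced case. The reason is that two factors in a product of ideals cannot always be replaced by the ideal of the span. This does not rule out the following.

\begin{question}
Does every finite $\CB(r)$ scheme $\Gamma$ lie on a plane configuration $\cP$ with $r\dim\cP+2\ell(\cP)\le|\Gamma|$?
\end{question}

The scheme in Example \ref{ex:double} lies on a double line of degree two, which is smaller than the scheme defined by $I_L^2$. One may ask whether such a refinement is always possible.

\begin{question}
Let $\Gamma$ be a $\CB(r)$ scheme with $|\Gamma|\le(d+1)r+1$. Is $\Gamma$ contained in a scheme whose associated subvarieties are positive-dimensional linear spaces $P_i$, with multiplicities $m_i$ satisfying $\sum m_i\dim P_i\le d$?
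\end{question}

\end{document}
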